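\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\so}{\operatorname{SO}^\circ}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ent}{\mathsf h}
\newcommand{\dimB}{\overline{\dim}_B}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Rigidity via circular slices]{Rigidity of Kleinian groups via circular slices: the sharp dimension criterion}
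\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n,m\ge2$. Consider a Zariski dense convex cocompact group $\Ga<\so(n+1,1)$ with limit set $\La$, and the boundary map $f:\La\to\bS^m$ of a Zariski dense convex cocompact deformation of $\Ga$. Let $\La_f$ be the union of those circular slices of $\La$ which $f$ sends into proper spheres. Assuming that a $\La$-doubly stable circle exists, Kim and Oh proved that $\La_f$ is null for the Hausdorff measure of $\La$ unless $f$ is M\"obius. Under the same assumption we prove that
$$\text{either $f$ is M\"obius}\quad\text{or}\quad \dim_H\La_f\le n-1 .$$
The bound is attained for every $n$, and we determine exactly when. It persists for geometrically finite groups. The main step is a sharp entropy bound for the frame flow on the set of frames tangent to a proper closed invariant family of geodesic planes.
\end{abstract}

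\maketitle

\section{Introduction}

Let $n,m\ge2$. Throughout, $\Ga<\so(n+1,1)$ is a Zariski dense discrete subgroup, $\La\subset\bS^n$ is its limit set, and $\Omega=\bS^n-\La$. By a \emph{deformation} of $\Ga$ we mean a discrete faithful representation $\rho:\Ga\to\so(m+1,1)$ with Zariski dense image. A \emph{boundary map} of $\rho$ is a continuous equivariant map
$$f:\La\to\bS^m,$$
which we do not require to be injective. When $\Ga$ and $\rho(\Ga)$ are convex cocompact, the boundary map exists and is an embedding \cite{Tu85}. We call $\rho$ \emph{algebraic} if $n=m$ and there is a M\"obius transformation $g$ such that $\rho$ is conjugation by $g$ and $f=g|_\La$.

Say that a circle $C\subset\bS^n$ meeting $\La$ is \emph{$f$-flat} if $f(C\cap\La)$ lies in a proper sphere of $\bS^m$, and put
$$\La_f=\bigcup\{C\cap\La: C\text{ is an $f$-flat circle}\}.$$
For algebraic $\rho$ we have $\La_f=\La$. This paper determines how large $\La_f$ can be when $\rho$ is not algebraic.

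The question comes from the work of Kim and Oh (\cite{KO1}, \cite{KO2}; see also \cite{Oh}). They call a circle $C$ \emph{$\La$-doubly stable} if the topological upper limit of $C_k\cap\La$ has at least two points whenever circles $C_k$ converge to $C$. Such circles exist if $\Omega$ is empty or disconnected \cite[Lemma 4.2]{KO2}. Suppose that one exists and that $\rho$ is not algebraic. Kim and Oh showed that $\La_f$ then has empty interior in $\La$. For convex cocompact $\Ga$ and $\rho(\Ga)$, their main theorem \cite[Theorems 1.1 and 5.1]{KO2} states that
$$\mathcal H^\delta(\La_f)=0,\qquad\text{where }\delta=\dim_H\La .$$
We replace this conclusion by the optimal bound on the dimension of $\La_f$.

\begin{theorem}\label{main}
Let $\Ga$ be convex cocompact, and suppose that there is a $\La$-doubly stable circle. Let $\rho$ be a convex cocompact deformation with boundary map $f$. If $\rho$ is not algebraic, then
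$$\dim_H\La_f\le n-1 .$$
Equality holds if and only if $\La$ contains a round $(n-1)$-sphere which either is the boundary of a component of $\Omega$ or is mapped by $f$ into a proper sphere.
\end{theorem}

In particular $\dim_H\La_f<\delta$ (Remark \ref{gap}).

\begin{remark}
Equality occurs for every $n\ge2$. Take a closed hyperbolic $(n+1)$-manifold with an embedded totally geodesic hypersurface, and bend its fundamental group slightly into $\so(n+2,1)$ as in \cite{JM}. The boundary of a lift of the hypersurface is mapped to a round sphere. For $n=m=2$, equality also holds for every non-trivial quasiconformal deformation of a Zariski dense convex cocompact group with Fuchsian ends.
\end{remark}

A Jordan curve which is not a circle contains no circle. Since harmonic measure on a Jordan curve vanishes on sets of dimension less than one \cite{Ma}, we obtain:

\begin{corollary}
Let $\Ga<\so(3,1)$ be a Zariski dense quasi-Fuchsian closed surface group, and let $\rho$ be a non-algebraic convex cocompact deformation. Then $\dim_H\La_f<1$. Hence $\La_f$ has zero length, and zero harmonic measure from both sides of $\La$.
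\end{corollary}

Our method is not confined to convex cocompact groups. We write $\dim_P$ for packing dimension, which dominates $\dim_H$. The definition of a Myrberg limit point is recalled in section \ref{sec.join}.

\begin{theorem}\label{general}
Suppose that there is a $\La$-doubly stable circle, and let $\rho$ be any non-algebraic deformation with a boundary map $f$.
\begin{enumerate}
\item The set $\La_f$ contains no Myrberg limit point.
\item If $\Ga$ is geometrically finite, then $\dim_P\La_f\le n-1$.
\end{enumerate}
\end{theorem}

Myrberg points are dense in $\La$, and they have full Patterson--Sullivan measure if $\Ga$ is of divergence type \cite{Tu94}. So (1) contains \cite[Theorems 5.3 and 5.5]{KO2}, and shows that the quasi-isometry assumption on $\rho$ in the latter is unnecessary.

The dimension bound comes from a statement about $\Ga$ alone, in which doubly stable circles play no role. Let $\cC_\La$ be the space of circles meeting $\La$.

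\begin{theorem}\label{circles}
If $\Ga$ is geometrically finite, then
$$\dim_P\ \bigcup\{C\cap\La: C\in\cC_\La,\ \overline{\Ga C}\ne\cC_\La\}\le n-1 .$$
\end{theorem}

When a doubly stable circle exists, this one set contains $\La_f$ for all non-algebraic deformations in all dimensions $m$ (Theorem \ref{proper}).

\begin{remark}
If $\dim_H\La<n-1$, then $\La_f=\La$ for every $f$: after sending a given limit point to $\infty$, we can find a line in $\R^n$ that misses $\La$. So no rigidity statement in terms of $\La_f$ can hold without some assumption on $\La$. For the inequality $\dim_H\La_f\le n-1$, the doubly stable hypothesis matters only when $\dim_H\La>n-1$. We do not decide here whether it is automatic in that range.
\end{remark}

\subsection*{On the proof of Theorem \ref{main}}
The self-joining argument of Kim and Oh, combined with a stability property of Myrberg points, shows that the $f$-flat circles are not dense in $\cC_\La$. Their closure defines a closed set $Z$ of frames, invariant under a copy of $\operatorname{PSL}_2(\R)$. Following the scheme of Einsiedler--Katok--Lindenstrauss \cite{EKL}, we bound the dimension of $\La_f$ by the entropy of measures on $Z$ that are invariant under the frame flow.

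The main point is that every such ergodic measure $\mu$ has entropy at most $n-1$. Let $U$ be the expanding unipotent subgroup of $\operatorname{PSL}_2(\R)$. Entropy above $n-1$ forces $\mu$ to be recurrent along $U$ and along the opposite subgroup. For the Bowen--Margulis--Sullivan measure, this threshold for recurrence and ergodicity along $U$ appears in the work of Mohammadi--Oh \cite{MO}, Dufloux \cite{Du} and Maucourant--Schapira \cite{MS}. These authors use Marstrand's projection theorem, which applies because that measure is invariant under rotations of the frame. Our measure has no such symmetry and no product structure. We use instead an argument in the spirit of Hopf and Mautner to prove that almost all $U$-orbits have the same closure. This closure is therefore invariant under every horospherical direction in which $\mu$ has entropy. As $Z$ contains no full horospherical orbit, these directions span at most a hyperplane.

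When the entropy equals $n-1$, Ratner's theorem produces a round sphere in $\La$. We then study the $f$-flat circles near this sphere by means of the polynomial divergence of unipotent orbits, as is done for geodesic planes in \cite{MMO}.

\subsection*{Organization}
Section \ref{sec.join} shows that $f$-flat circles are not dense and proves Theorem \ref{general}(1). Section \ref{sec.ent} contains the entropy bound. In section \ref{sec.dim} we turn it into a dimension bound and deduce Theorems \ref{general}(2) and \ref{circles}. Section \ref{sec.eq} treats the case of equality and completes the proof of Theorem \ref{main}.

\section{Self-joinings and flat circles}\label{sec.join}

Put $G=\so(n+1,1)$ and $X=\Ga\ba G$. We regard $\bS^n=\R^n\cup\{\infty\}$ as the boundary of the upper half-space $\bH^{n+1}$, with base point $o=(0,1)$. With $\iota(z)=z/|z|^2$, define
$$a_t(z)=e^{-t}z,\qquad \tau_v(z)=z+v,\qquad \check\tau_v=\iota\tau_v\iota\qquad(t\in\R,\ v\in\R^n).$$
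These elements form subgroups $A$, $N$, $\check N$, and
\begin{equation}\label{comm}
\tau_va_t=a_t\tau_{e^tv},\qquad \check\tau_va_t=a_t\check\tau_{e^{-t}v}.
\end{equation}
Let $M=\operatorname{SO}(n)$, $U=\{u_s=\tau_{se_1}\}$ and $\check U=\{\check u_s=\check\tau_{se_1}\}$. The group $H=\langle U,\check U\rangle\simeq\operatorname{PSL}_2(\R)$ contains $A$ and preserves the circle $C_0=\R e_1\cup\{\infty\}$.

For $g\in G$ write $g^+=g(0)$ and $g^-=g(\infty)$. Every circle with two distinct marked points has the form $(gC_0,g^+,g^-)$. The set
$$\cR=\{[g]\in X:g^\pm\in\La\}$$
carries all $A$-invariant probability measures, and is compact if $\Ga$ is convex cocompact. Let $\omega(x)$ be the set of limit points of $xa_t$ as $t\to+\infty$. If $g_1^+=g^+$, then $g_1\in g\check Np$ for some $p\in AM$, and \eqref{comm} gives
\begin{equation}\label{omega}
\omega([g_1])=\omega([g])p .
\end{equation}

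\subsection*{Stability at Myrberg points}
A limit point $\xi=g^+$ is a \emph{Myrberg point} if $\omega([g])M=\cR$. By \cite[Theorem 1.1]{MS}, some $A$-orbit is dense in $\cR$. For a Myrberg point, $\omega([g])$ contains an $M$-translate of this orbit. Hence
\begin{equation}\label{myr}
\omega([g])=\cR\quad\text{whenever $g^+$ is a Myrberg point.}
\end{equation}

\begin{lemma}\label{stable}
Suppose that there is a $\La$-doubly stable circle. Let $C$ be a circle through a Myrberg point $\xi$, and let $C_j\to C$. Then for large $j$ there are points $\xi_j\in C_j\cap\La$ with $\xi_j\to\xi$.
\end{lemma}

\begin{proof}
Let $C_*$ be doubly stable. There are $\e>0$ and an open neighborhood $\mathcal V$ of $C_*$ such that each circle in $\mathcal V$ contains two limit points at spherical distance at least $3\e$. Indeed, otherwise some sequence of circles tending to $C_*$ would have slices that are empty or shrink to a point. Write $C_*=gC_0$ with $g^\pm\in\La$, and let $E=\La-B(g^-,\e)$. Every circle in $\mathcal V$ meets $E$.

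Write $C=hC_0$ with $h^+=\xi$. By \eqref{myr}, there are $\ga_k\in\Ga$ and $t_k\to\infty$ with $g_k:=\ga_kha_{t_k}\to g$. The sets $g_k^{-1}E$ are eventually uniformly bounded in $\R^n$, so the subsets $\ga_k^{-1}E=ha_{t_k}g_k^{-1}E$ of $\La$ shrink to $\xi$. For each large $k$ we have $\ga_kC=g_kC_0\in\mathcal V$, and so $C_j$ meets $\ga_k^{-1}E$ for all large $j$.
\end{proof}

\subsection*{Flat circles are not dense}
Let $\cZ_f$ be the closure in $\cC_\La$ of the set of $f$-flat circles. It is $\Ga$-invariant. The next proof adapts the argument of \cite[Sections 4 and 5]{KO2}.

\begin{theorem}\label{proper}
Suppose that there is a $\La$-doubly stable circle and that $\rho$ is not algebraic. Then some circle through three points of $\La$ does not belong to $\cZ_f$.
\end{theorem}

\begin{proof}
Let $G'=\so(m+1,1)$, and consider the self-joining
$$\Ga_\rho=\{(\ga,\rho(\ga)):\ga\in\Ga\}<G\times G'.$$
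The set $f(\La)$ is infinite, because it is invariant under the Zariski dense group $\rho(\Ga)$.

We first note that $\Ga_\rho$ is Zariski dense. Otherwise $\rho$ would extend to an isomorphism $G\to G'$ (\cite{DK}, \cite[Lemma 2.2]{KO2}), so $n=m$ and $\rho$ would be conjugation by a M\"obius transformation $g$. The continuous map $g^{-1}f$ would commute with $\Ga$ and have infinite image. It would then fix the attracting point of each loxodromic element of $\Ga$, so that $f=g|_\La$ and $\rho$ would be algebraic.

The graph of $f$ is a minimal set for $\Ga_\rho$, and so it is the limit set of $\Ga_\rho$ \cite{Be}. By the theorem of Chow--Sarkar \cite[Theorem 8.1]{CS}, in the form \cite[Theorem 5.4]{KO2}, there is $c>0$ such that the flow $(a_t,a_{ct})$ has a dense forward orbit in
$$\cR_\rho=\{[(g,g')]\in\Ga_\rho\ba(G\times G'):\ g^\pm\in\La,\ (g')^\pm=f(g^\pm)\}.$$
Compact orbit segments are nowhere dense in $\cR_\rho$, so the $\omega$-limit set of this orbit is $\cR_\rho$. Let $(\xi,f(\xi))$ be its forward endpoint. As in \eqref{omega}, every orbit with this forward endpoint has $\omega$-limit set $\cR_\rho$.

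The projection of $\cR_\rho$ to $X$ is $\{[g]\in\cR:f(g^+)\ne f(g^-)\}$. This subset of $\cR$ is non-empty, open and $A$-invariant, hence dense. Therefore $\xi$ is a Myrberg point, as are all points of $\Ga\xi$. Choose $\eta,\zeta\in\Ga\xi$ so that $f(\xi),f(\eta),f(\zeta)$ are distinct, and let $C$ be the circle through $\xi,\eta,\zeta$. We show that $C\notin\cZ_f$.

In the space of pairs consisting of a circle in $\bS^n$ and an $(m-1)$-sphere in $\bS^m$, let $\mathcal Y$ be the closure of
$$\{(C',S'):C'\in\cC_\La,\ f(C'\cap\La)\subset S'\}.$$
It is $\Ga_\rho$-invariant, and Lemma \ref{stable} gives
\begin{equation}\label{three}
(C,S)\in\mathcal Y\quad\Longrightarrow\quad f(\xi),f(\eta),f(\zeta)\in S.
\end{equation}
Suppose that $C$ is a limit of $f$-flat circles. By Lemma \ref{stable}, the corresponding spheres have diameters bounded away from zero. Hence $(C,S)\in\mathcal Y$ for some $S$.

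Fix an $(m-1)$-sphere $S_0$ through $0$ and $\infty$, and write $(C,S)=(gC_0,g'S_0)$ with $g^+=\xi$ and $(g')^+=f(\xi)$. The flow preserves $(C_0,S_0)$, and the orbit of $[(g,g')]$ accumulates on all of $\cR_\rho$. So $\mathcal Y$ contains $(hC_0,h'S_0)$ for every $[(h,h')]\in\cR_\rho$. In particular, it contains $(C,S')$ for every $(m-1)$-sphere $S'$ through $f(\xi)$ and $f(\eta)$. Some such sphere misses $f(\zeta)$, which contradicts \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
If an $f$-flat circle passed through a Myrberg point, then by \eqref{myr} the set $\cZ_f$ would contain $gC_0$ for all $[g]\in\cR$. This contradicts Theorem \ref{proper}.
\end{proof}

\section{Entropy of invariant families of circles}\label{sec.ent}

In this section, $\cZ$ is any closed $\Ga$-invariant \emph{proper} subset of $\cC_\La$, and
$$Z=\{[g]\in X:gC_0\in\cZ\}.$$
The set $Z$ is closed. It is invariant under $H$ and under the stabilizer of $e_1$ in $M$.

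For a linear subspace $W\subset\R^n$, let $N_W=\{\tau_v:v\in W\}$, and define $\check N_W$ in the same way. Put $W_0=\R^{n-1}\times\{0\}$ and
$$L=\langle N_{W_0},\check N_{W_0}\rangle\simeq\so(n,1).$$
Our goal is the following theorem, in which $\ent(\mu)$ is the entropy of $a_1$.

\begin{theorem}\label{entropy}
Every ergodic $A$-invariant probability measure $\mu$ on $Z$ satisfies $\ent(\mu)\le n-1$. If $\Ga$ is convex cocompact and equality holds for some $\mu$, then $Z$ contains a compact $L$-orbit.
\end{theorem}

The assumption $\cZ\ne\cC_\La$ is used only through the next lemma.

\begin{lemma}\label{noN}
For $x\in\cR$, neither $xN$ nor $x\check N$ is contained in $Z$.
\end{lemma}

\begin{proof}
By Guivarc'h--Raugi \cite[Theorem 2]{GR}, $\Ga$ acts minimally on $\{g\in G:g^-\in\La\}/AN$. So $xN\subset Z$ would imply that $[g]\in Z$ whenever $g^-\in\La$, that is, $\cZ=\cC_\La$. The case of $\check N$ is symmetric.
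\end{proof}

\subsection*{Leafwise measures}
Fix an ergodic $A$-invariant probability measure $\mu$ on $Z$. Its leafwise measures along $N_W$ are Radon measures $\mu_x^W$ on $W$, defined up to scalars for almost every $x$. They describe the conditional measures of $\mu$ on bounded pieces of $N_W$-orbits. We use the following facts from \cite[Section 6, Theorems 7.6 and 7.9]{EL}.
\begin{enumerate}
\item[(L1)] If $x$ and $x\tau_v$, with $v\in W$, lie in a suitable conull set, then $\mu^W_{x\tau_v}$ is proportional to the translate of $\mu_x^W$ by $-v$.
\item[(L2)] Let $X'\subset X$ be Borel. For almost every $x\in X'$, the set $\{v\in W:x\tau_v\in X'\}$ has positive $\mu_x^W$-measure in every neighborhood of $0$. It is $\mu_x^W$-conull if $X'$ is conull.
\item[(L3)] The limit
$$\ent(\mu,N_W)=\lim_{r\to0}\frac{\log\mu_x^W(B(0,r))}{\log r}$$
exists and is constant almost everywhere. It is zero if and only if $\mu_x^W$ is almost surely a point mass at $0$. Moreover $\ent(\mu,N)=\ent(\mu)$.
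\item[(L4)] We have $\ent(\mu,N_W)\le\dim W$, with equality if and only if $\mu$ is $N_W$-invariant.
\end{enumerate}
In \cite{EL} the limit in (L3) is taken as $r\to\infty$. The two limits agree, since they are the forward and backward Birkhoff averages of the same non-negative function. All four facts also hold for subgroups of $\check N$; in particular $\ent(\mu,\check N)=\ent(\mu)$.

\subsection*{Closures of typical $U$-orbits}
The next proposition is the main step.

\begin{proposition}\label{key}
If $\ent(\mu,U)>0$ and $\ent(\mu,\check U)>0$, then
$$\overline{xU}=\overline{(\supp\mu)U}\qquad\text{for $\mu$-almost every }x.$$
\end{proposition}

\begin{proof}
Put $F(x)=\overline{xU}$. For an open set $O\subset X$, the set of $x$ with $F(x)\cap O\ne\emptyset$ is the open set $OU$. Hence $F$ is a Borel map into the space of closed subsets of $X$ with the Chabauty topology. It satisfies $F(xu_s)=F(x)$ and $F(xa_t)=F(x)a_t$. Consider
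$$I(x)=\{\ell\in\R:xa_\ell\in F(x)\}=\{\ell\in\R:F(x)a_\ell\subset F(x)\}.$$
This is a closed subsemigroup of $\R$, it depends measurably on $x$, and $I(xa_t)=I(x)$. By ergodicity, $I(x)$ equals a fixed semigroup $I$ almost everywhere. We claim that $I$ has arbitrarily small non-zero elements.

By Lusin's theorem, there is a compact set $K$ with $\mu(K)>2/3$ on which $F$ is continuous and $I(\cdot)=I$. Let $X'$ be the conull set of points $x$ for which $\{t>0:xa_t\in K\}$ has density $\mu(K)$. By hypothesis, the leafwise measures along $U$ and $\check U$ have no atom at $0$. So (L2) provides $x\in X'$ and arbitrarily small $r,s\ne0$ with $xu_s\in X'$ and $x\check u_r\in X'$. Multiplication of $2\times2$ matrices gives
\begin{equation}\label{quad}
\check u_r\,u_{s'}=u_s\,a_\ell\,\check u_{r'},
\end{equation}
where
$$s'=\frac{s}{1-rs},\qquad r'=r(1-rs),\qquad \ell=-2\log(1-rs)\ne0 .$$

Since $\mu(K)>2/3$, there are times $t_k\to\infty$ at which the three points
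$$y_k=xa_{t_k},\qquad y_k'=x\check u_ra_{t_k},\qquad z_k=xu_sa_{t_k}$$
all lie in $K$. We may assume that $y_k\to y$ and $z_k\to z$. By \eqref{comm}, we have $y_k'\to y$ and $z_k\in y_kU$. Continuity of $F$ on $K$ gives
$$F(y_k')\to F(y)=F(z).$$
By \eqref{comm} and \eqref{quad}, the set $F(y_k')$ contains
$$x\check u_ru_{s'}a_{t_k}=z_k\,a_\ell\,\check u_{e^{-t_k}r'},$$
and these points converge to $za_\ell$. Thus $za_\ell\in F(z)$, so $\ell\in I(z)=I$. This proves the claim.

Being a closed semigroup, $I$ therefore contains one of the half-lines $\pm[0,\infty)$. For almost every $x$, both halves of the orbit $xA$ are dense in $\supp\mu$. Hence $F(x)\supset\supp\mu$ almost everywhere, and the proposition follows.
\end{proof}

\subsection*{Measures with no entropy along $U$}
The first assertion below is an inequality of Ledrappier--Young type \cite{LY}. We give a covering proof, which also yields the second.

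\begin{proposition}\label{trivial}
If $\ent(\mu,U)=0$ or $\ent(\mu,\check U)=0$, then $\ent(\mu)\le n-1$. The inequality is strict if $\supp\mu$ is compact.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\ent(\mu,U)=0$. Let $\pi:\R^n\to e_1^\perp$ be the orthogonal projection. For $x\in\supp\mu$ put
$$P_x=\pi\{v\in\R^n:|v|\le\tfrac12,\ x\tau_v\in\supp\mu\}.$$
We first prove that
\begin{equation}\label{proj}
\ent(\mu)\le\sup_x\dimB P_x ,
\end{equation}
where $\dimB$ is the upper box dimension.

By (L1) and (L3), there is a conull set which contains no pair $x,xu_s$ with $s\ne0$. Given $0<\e<1/2$, choose a compact subset $K\subset\supp\mu$ of this set with $\mu(K)>1-\e$. By compactness, there is $\eta>0$ such that
\begin{equation}\label{graph}
y,\,y\tau_w\in K,\quad|w|\le1,\quad|\pi w|\le\eta\qquad\Longrightarrow\qquad|w|\le e^{-1}.
\end{equation}
For $T\in\mathbb N$, let $J_T(y)$ be the set of integers $0\le t<T$ with $ya_t\notin K$. By the maximal ergodic theorem, the set
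$$X'=\{y:\#J_T(y)\le\e T\text{ for all }T\ge1\}\subset K$$
has positive measure. By (L1)--(L3), we can choose $x\in X'$ such that
$$E=\{v\in\R^n:|v|\le\tfrac12,\ x\tau_v\in X'\}$$
has positive measure for $\mu_x^{\R^n}$, and such that this measure has local dimension $\ent(\mu)$ almost everywhere. Thus $\dim_HE\ge\ent(\mu)$.

Cover $P_x$ by $q_T$ sets of diameter at most $\eta e^{-T}$, with $q_T$ minimal. Divide $E$ into classes according to the member of this cover that contains $\pi v$ and according to the set $J=J_T(x\tau_v)$. Each class has diameter at most $1$, and we subdivide it successively at the times $t=0,\dots,T-1$. Suppose that a piece has diameter at most $e^{-t}$. If $t\notin J$, apply \eqref{graph} with $y=x\tau_va_t$ and $w=e^t(v'-v)$ to any two points $v,v'$ of the piece. This shows that its diameter is already at most $e^{-t-1}$. If $t\in J$, split it into at most $c_n$ pieces of diameter at most $e^{-t-1}$, where $c_n$ depends only on $n$. In the end, $E$ is covered by at most
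$$q_T\sum_{j\le\e T}\binom Tj c_n^{\,j}$$
sets of diameter at most $e^{-T}$. The exponential growth rate of the sum tends to $0$ with $\e$. This proves \eqref{proj}, and hence $\ent(\mu)\le n-1$.

Now suppose that $\supp\mu$ is compact. By Lemma \ref{noN} and compactness, there are $r,R>0$ with the following property: for each $y\in\supp\mu$, some ball $B_y\subset B(0,R)$ of radius $r$ satisfies $y\tau_w\notin Z$ for all $w\in B_y$. Let $x\tau_v\in\supp\mu$ and $t\in\R$, and take $y=x\tau_va_t$. Since $Z$ is $AU$-invariant, the ball $\pi(v+e^{-t}B_y)$ is disjoint from $P_x$. So every ball in $e_1^\perp$ centered on $P_x$ contains a ball of relative radius $r/R$ that misses $P_x$.

Consequently there is an integer $k$, independent of $x$, such that whenever a cube in $e_1^\perp$ is cut into $k^{n-1}$ equal cubes, one of them misses $P_x$. Therefore
$$\sup_x\dimB P_x\le\frac{\log(k^{n-1}-1)}{\log k}<n-1 .\qedhere$$
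\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
By Proposition \ref{trivial}, for both assertions we may assume that Proposition \ref{key} applies. Let $F=\overline{(\supp\mu)U}\subset Z$, and let $X'$ be the conull set of points $x$ with $\overline{xU}=F$. Since $F$ is $A$-invariant, the closed subgroup
$$W=\{v\in\R^n:F\tau_v=F\}$$
is invariant under dilations. So $W$ is a linear subspace. It contains $e_1$, and it is proper by Lemma \ref{noN}.

If $x$ and $x\tau_v$ both lie in $X'$, then, because $N$ is abelian,
$$F=\overline{x\tau_vU}=\overline{xU}\tau_v=F\tau_v ,$$
and so $v\in W$. Thus $N$ and $N_W$ have the same orbit pieces on the conull set $X'$, and hence the same leafwise measures. By (L3) and (L4),
$$\ent(\mu)=\ent(\mu,N_W)\le\dim W\le n-1 .$$

Suppose that $\Ga$ is convex cocompact and $\ent(\mu)=n-1$. Then $W$ is a hyperplane, and $\mu$ is $N_W$-invariant by (L4). After translating $\mu$ by an element of $M$ that fixes $e_1$, we may assume that $W=W_0$. The same argument with time reversed shows that $\mu$ is $\check U$-invariant, and hence $H$-invariant. The element of $H$ acting on $C_0$ by $z\mapsto-1/z$ conjugates $N_{W_0}$ to $\check N_{W_0}$. So $\mu$ is $L$-invariant, and it is $L$-ergodic because $A\subset L$.

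By Ratner's measure classification theorem \cite{Ra}, which holds for all discrete subgroups $\Ga$, the measure $\mu$ is supported on a closed orbit of its stabilizer. The only connected Lie subgroups of $G$ containing $L$ are $L$ and $G$, and Lemma \ref{noN} excludes $G$. Hence $\supp\mu$ is a closed $L$-orbit. It lies in the compact set $\cR\cap Z$.
\end{proof}

\section{From entropy to dimension}\label{sec.dim}

In this section, $\Ga$ is geometrically finite. By \cite{Bo}, there is a countable $\Ga$-invariant family of disjoint horoballs with the following property: after their interiors are removed, $\Ga$ acts cocompactly on every closed metric neighborhood of the convex hull of $\La$. The family is empty if $\Ga$ is convex cocompact. Let $b([g])$ be the distance from $go$ to the complement of these horoballs.

The following is a form of the variational principle. The exponent $n/2$ for cusp excursions is the one familiar from \cite{EKP}.

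\begin{proposition}\label{var}
Let $D\subset G$ be a non-empty compact set such that $D^+=\{g^+:g\in D\}$ lies in $\La$, and put $\alpha=\dimB D^+$. Suppose that $\Ga$ is convex cocompact or that $\alpha>n/2$. Then the set
$$X_0=\overline{\{[g]a_t:g\in D,\ t\ge0\}}$$
carries an ergodic $A$-invariant probability measure of entropy at least $\alpha$.
\end{proposition}

\begin{proof}
The function $b$ is proper on $X_0$. In the one-point compactification of $X$, let $\hat X_0=X_0\cup\{\infty\}$, and set $b(\infty)=\infty$. Along a sequence of integers $T\to\infty$, choose sets $D_T\subset D$ of cardinality $e^{(\alpha+o(1))T}$ whose forward endpoints are $e^{-T}$-separated. After passing to a subsequence, the measures
$$\frac1{(T+1)\,\#D_T}\sum_{g\in D_T}\sum_{t=0}^{T}\delta_{[g]a_t}$$
converge on $\hat X_0$ to $\hat\mu=c\mu+(1-c)\delta_\infty$. Here $0\le c\le1$, and $\mu$ is an $a_1$-invariant probability measure on $X_0$ if $c>0$. We will show that
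\begin{equation}\label{mass}
\alpha\le c\,\ent(\mu)+(1-c)\frac n2 .
\end{equation}
Under either hypothesis, this gives $c>0$ and $\ent(\mu)\ge\alpha$. The average of the translates $\mu a_t$ over $0\le t\le1$ is $A$-invariant and has the same entropy, so one of its ergodic components is as required.

Fix $\beta>1+\max_{g\in D}b([g])$, and let $R>\beta+2$, choosing both so that the corresponding level sets of $b$ are $\hat\mu$-null. The implied constants below may depend on $\Ga$, $D$ and $\beta$, but not on $R$ or $T$. Take a finite partition $\mathcal P$ of $\hat X_0$ with $\hat\mu$-null boundaries, consisting of $\{b>R\}$ and of small cells, each contained in $\{b\le\beta\}$ or in $\{\beta<b\le R\}$. We take the small cells so small that they lift to sets of diameter at most $1$ in $G$, and that the $a_1$-translate of any such lift meets at most one lift of each small cell. For a cell in $\{b\le\beta\}$, only $O(1)$ lifts contain a frame based in a given unit ball of $\bH^{n+1}$.

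The \emph{name} of $g\in D_T$ is the sequence of cells containing $[g]a_t$ for $t=0,\dots,T$. A \emph{deep excursion} is a maximal run of such times with $b([g]a_t)>\beta$ during which $b$ exceeds $R$ at least once. The name determines the deep excursions. Let $q$ be their number and $\ell$ their total length. Since $b$ is $1$-Lipschitz along the flow, each has length at least $R-\beta$, so $q\le T/(R-\beta)$.

We claim that a given name is shared by at most
\begin{equation}\label{fiber}
e^{O(q+1)}e^{n\ell/2}
\end{equation}
elements of $D_T$. To see this, record the lifted cell containing $ga_t$ at each time $t$ outside the deep excursions. There are $O(1)$ choices at time $0$. If neither $t$ nor $t+1$ lies in a deep excursion, the lift at time $t$ determines the lift at time $t+1$.

Now let $\{t+1,\dots,t+k\}$ be a deep excursion. The corresponding geodesic segment lies in a single horoball, which contains the unit ball about $ga_{t+1}o$. Since the horoballs are disjoint, the lift at time $t$ leaves $O(1)$ choices for it. Choose upper half-space coordinates $(z,y)$ in which this horoball is $\{y\ge1\}$ and the lift is based within bounded distance of $(0,1)$. Then $ga_{t+k}o$ lies in a region of the form
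$$\{(z,y):y\ge1,\ |z|^2+y^2\le O(e^k)y\}.$$
Integration of $y^{-n-1}\,dz\,dy$ shows that the unit neighborhood of this region has volume $O(e^{nk/2})$. So the region is covered by $O(e^{nk/2})$ unit balls. If $t+k<T$, this leaves $O(e^{nk/2})$ choices for the lift at time $t+k+1$.

It follows that the possible points $ga_To$ are covered by a number of unit balls bounded by \eqref{fiber}. Each such ball determines $g^+$ up to $O(e^{-T})$, and so accounts for $O(1)$ elements of $D_T$. This proves the claim.

Let $\mathsf H_T$ be the Shannon entropy of the name of a uniformly random $g\in D_T$, and let $\bar\ell_T$ be the mean of $\ell$. The claim gives
$$\log\#D_T\le\mathsf H_T+\frac n2\,\bar\ell_T+O\Big(1+\frac T{R-\beta}\Big).$$
As in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa},
$$\limsup_T\frac{\mathsf H_T}T\le\ent_{\hat\mu}(a_1,\mathcal P)\le c\,\ent(\mu).$$

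To bound $\bar\ell_T$, let $Q_R\subset\hat X_0$ consist of $\infty$ and of all $x$ such that $b(xa_s)\ge\beta-1$ on some real interval of length $R-\beta-1$ containing $0$. This set is closed, and it contains $[g]a_t$ whenever $t$ lies in a deep excursion of $g$. So $\limsup_T\bar\ell_T/T\le\hat\mu(Q_R)$. A point of $X\cap\bigcap_RQ_R$ has a half-orbit that stays in one horoball, and this half-orbit diverges in $X$. By Poincar\'e recurrence, $\hat\mu(Q_R)\to1-c$ as $R\to\infty$. Letting $T\to\infty$ and then $R\to\infty$, we obtain \eqref{mass}.
\end{proof}

\begin{theorem}\label{dimension}
Let $\cZ$ be a closed $\Ga$-invariant proper subset of $\cC_\La$, and put $\La(\cZ)=\bigcup_{C\in\cZ}C\cap\La$. Then
$$\dim_P\La(\cZ)\le n-1.$$
If $\Ga$ is convex cocompact and equality holds, then the associated set $Z\subset X$ contains a compact $L$-orbit.
\end{theorem}

\begin{proof}
Choose a compact set $D_0\subset G$ such that $\Ga D_0$ contains every frame based outside the horoballs and within distance $1$ of the convex hull of $\La$. Let
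$$D=\{g\in D_0:g^+\in\La,\ gC_0\in\cZ\}.$$
Each $\xi\in\La(\cZ)$ equals $g^+$ for some $[g]\in Z$. Unless $\xi$ is the center of one of the horoballs, we have $ga_t\in\Ga D_0$ for some large $t$, and then $\xi\in\Ga D^+$. So $\La(\cZ)$ is contained in $\Ga D^+$ up to a countable set, and
$$\dim_P\La(\cZ)\le\dimB D^+.$$
Since $n-1\ge n/2$, both assertions follow from Proposition \ref{var} and Theorem \ref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{general}(2) and \ref{circles}]
We have $\La_f\subset\La(\cZ_f)$, and $\cZ_f\ne\cC_\La$ by Theorem \ref{proper}. This gives Theorem \ref{general}(2). For Theorem \ref{circles}, let $\{\mathcal O_i\}$ be a countable base of non-empty open subsets of $\cC_\La$. Every circle with a non-dense orbit lies in one of the sets $\cC_\La-\Ga\mathcal O_i$, and Theorem \ref{dimension} applies to each of them.
\end{proof}

\section{Round spheres and the case of equality}\label{sec.eq}

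In this section, $\Ga$ is convex cocompact. Let $\cZ$ and $Z$ be as in section \ref{sec.ent}, and suppose that $Z$ contains a compact orbit $Y=[g_0]L$. The group $\Ga_\Sigma=\Ga\cap g_0Lg_0^{-1}$ is then a uniform lattice in $g_0Lg_0^{-1}$. Its limit set is the round $(n-1)$-sphere
$$\Sigma=g_0(W_0\cup\{\infty\})\subset\La .$$
Every circle in $\Sigma$ has the form $gC_0$ with $g\in g_0L$, and so belongs to $\cZ$.

Call $y\in Y$ \emph{generic} if the arcs $\{yu_s:0\le s\le T\}$ equidistribute in $Y$ as $T\to\infty$. Almost every point of $Y$ is generic, by Moore's ergodicity theorem. We will use the following theorem of Dani and Margulis \cite[Theorem 2]{DM}: if $y_k\in Y$ converge to a generic point and $T_k\to\infty$, then the arcs $\{y_ku_s:0\le s\le T_k\}$ equidistribute in $Y$.

\begin{proposition}\label{isolated}
Suppose that $\Sigma$ is not the boundary of a component of $\Omega$. Then for almost every $g\in g_0L$, all circles of $\cZ$ sufficiently close to $gC_0$ lie in $\Sigma$.
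\end{proposition}

\begin{proof}
By Fubini's theorem, almost every $g\in g_0L$ has the property that $[gh]$ is generic for almost every $h\in H$. Fix such a $g$, and suppose that $C_k\to gC_0$ with $C_k\in\cZ$ and $C_k\not\subset\Sigma$.

Let $\mathfrak r$ be the $L$-invariant complement of the Lie algebra of $L$ in that of $G$. As an $H$-module, $\mathfrak r=\mathfrak r_0\oplus\mathfrak r_1$. Here $\mathfrak r_0$ is spanned by the infinitesimal rotations of the planes $\langle e_j,e_n\rangle$ with $1<j<n$. It is fixed by $H$, and $\exp\mathfrak r_0$ fixes $C_0$ pointwise. The summand $\mathfrak r_1$ is irreducible of dimension three, and its $U$-fixed line generates the translations $\tau_{ce_n}$, $c\in\R$.

Write $C_k=gl_k\exp(w_k)C_0$, where $l_k\to e$ in $L$ and $w_k\to0$ in $\mathfrak r$. Since $C_k\not\subset\Sigma$, we have $w_k\notin\mathfrak r_0$. For $h\in H$, replacing $(g,l_k,w_k)$ by $(gh,h^{-1}l_kh,\Ad(h^{-1})w_k)$ does not change $C_k$. By choosing $h$ outside a null set, we may therefore assume that $[g]$ is generic and that no $w_k$ is fixed by $U$.

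The maps $p_k(s)=\Ad(u_{-s})w_k$ are then non-constant polynomials of degree at most two. Let $T_k$ be the first positive time at which $\|p_k\|=1$, so that $T_k\to\infty$. Along a subsequence, the polynomials $s\mapsto p_k(T_ks)$ converge to a polynomial $p$ with $\|p(1)\|=1$. The $\mathfrak r_0$-component of $p(1)$ vanishes, and
$$\Ad(u_{-s})p(1)=\lim_kp_k(T_k+s)=p(1)\qquad\text{for all }s\in\R.$$
Hence $\exp p(1)=\tau_{ce_n}$ for some $c\ne0$.

By the theorem of Dani and Margulis, for each $0<\e<1$ the arcs $\{[gl_k]u_s:(1-\e)T_k\le s\le T_k\}$ equidistribute in $Y$. So for every $y\in Y$ there are $s_k$ with $s_k/T_k\to1$ and $[gl_k]u_{s_k}\to y$. The points
$$[gl_k\exp w_k]u_{s_k}=[gl_k]u_{s_k}\exp p_k(s_k)$$
belong to $Z$ and converge to $y\tau_{ce_n}$. Thus $Y\tau_{ce_n}\subset Z$. Both $Y$ and $Z$ are $A$-invariant, and $Y$ is $N_{W_0}$-invariant. It follows that
$$Y\tau_v\subset Z\qquad\text{for all $v$ in the half-space }V=\{v\in\R^n:cv_n>0\}.$$

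The round ball $gV$ has boundary $\Sigma$, so by hypothesis it contains a limit point $g(v)$. Then $[g\tau_v]\in\cR$, and there is a point $x\in\omega([g\tau_v])\subset\cR$. For each $w\in\R^n$ and all large $t$,
$$[g\tau_v]a_t\tau_w=[g]\tau_{v+e^{-t}w}\,a_t\in Z .$$
Hence $xN\subset Z$, which contradicts Lemma \ref{noN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is contained in Theorem \ref{general}(2).

Let $\Sigma\subset\La$ be a round $(n-1)$-sphere. If $f(\Sigma)$ lies in a proper sphere, then every circle in $\Sigma$ is $f$-flat. If $\Sigma$ is the boundary of a component of $\Omega$, then this component is a round ball. Each $\xi\in\Sigma$ is then the only limit point on a small circle tangent to $\Sigma$ at $\xi$ from inside the ball, and such a circle is $f$-flat. In both cases $\Sigma\subset\La_f$, so $\dim_H\La_f=n-1$.

Conversely, suppose that $\dim_H\La_f=n-1$. Theorems \ref{proper} and \ref{dimension}, applied to $\cZ_f$, produce a compact $L$-orbit and hence a sphere $\Sigma$ as above. Assume that $\Sigma$ is not the boundary of a component of $\Omega$. Every circle in $\Sigma$ is a limit of $f$-flat circles. By Proposition \ref{isolated}, the $f$-flat circles contained in $\Sigma$ are therefore dense among all circles in $\Sigma$. Since $f$ is continuous on $\Sigma$, every circle in $\Sigma$ is $f$-flat. For $n=2$, this says that $f(\Sigma)$ lies in a proper sphere.

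Let $n\ge3$, and suppose that $f(\Sigma)$ lies in no proper sphere. As $f(\Sigma)$ is the limit set of the non-elementary group $\rho(\Ga_\Sigma)$, this group is Zariski dense \cite{CG}. We now apply Theorem \ref{proper} to the lattice $\Ga_\Sigma$ acting on $\Sigma\simeq\bS^{n-1}$, where every circle is both doubly stable and flat. It shows that $\rho|_{\Ga_\Sigma}$ is algebraic, so $f(\Sigma)=\bS^m$. This is impossible, because $f$ is injective and $\La\ne\Sigma$.
\end{proof}

\begin{remark}\label{gap}
For non-algebraic $\rho$ as in Theorem \ref{main}, we always have $\dim_H\La_f<\delta$. Indeed, send a point of a doubly stable circle to $\infty$. All nearby parallel lines meet $\La\cap\R^n$, so an orthogonal projection of this set to a hyperplane has interior points. Hence $\delta\ge n-1$. If $\dim_H\La_f=n-1$, the proof above gives a subgroup $\Ga_\Sigma$ of divergence type, with critical exponent $n-1$ and limit set different from $\La$. In that case $\delta>n-1$ by \cite[Proposition 2]{DOP}.
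\end{remark}

\end{document}
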